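\documentclass[11pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Defi}[equation]{Definition}
\newtheorem{exas}[equation]{Examples}
\counterwithin*{paragraph}{section}
\renewcommand{\theparagraph}{\Alph{paragraph}.}
\def\on{\operatorname}
\def\k{\mathbf k}\def\CC{\mathbb C}\def\RR{\mathbb R}\def\ZZ{\mathbb Z}
\def\EE{\mathbb E}\def\GG{\mathbb G}\def\hen{\mathfrak h}
\def\Ac{\mathcal A}\def\Cc{\mathcal C}\def\Lc{\mathcal L}\def\Mc{\mathcal M}
\def\Oc{\mathcal O}\def\Qc{\mathcal Q}\def\Rc{\mathcal R}\def\Sc{\mathcal S}
\def\Tc{\mathcal T}
\def\Ind{\on{Ind}}\def\Res{\on{Res}}\def\Hom{\on{Hom}}\def\Ext{\on{Ext}}
\def\MBS{\on{MBS}}\def\MD{\on{MD}}\def\Perv{\on{Perv}}\def\Rep{\on{Rep}}
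\def\Sup{\on{Sup}}\def\St{\on{St}}
\def\bs{\backslash}\def\wt{\widetilde}\def\ol{\overline}
\def\pf{\noindent{\sl Proof: }}

\title{A basis theorem for mixed Bruhat sheaves\\ and the constructible derived category of $W\bs\hen$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kapranov and Schechtman identified perverse sheaves on $W\bs\hen$, for a finite reflection group $W$, with mixed Bruhat sheaves. We find a basis of Poincar\'e--Birkhoff--Witt type in the linear category governing mixed Bruhat sheaves, for any Coxeter group and over any commutative ring. This proves a conjecture of Kapranov, Schechtman, Schiffmann and Yuan. We deduce that, for every finite $W$, the derived category of mixed Bruhat sheaves of arbitrary rank is the whole constructible derived category. For infinite $W$ the abelian equivalence remains true, and the derived one holds exactly when the universal covers of the strata are acyclic.
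\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

\paragraph{} Let $W$ be a finite reflection group acting on a complexified Euclidean space $\hen$. The main theorem of \cite{KS} identifies perverse sheaves of vector spaces on $W\bs\hen$, smooth along the discriminant stratification, with \emph{mixed Bruhat sheaves}. These are the representations of a linear category $\Mc$ given by generators and relations, with some generators formally inverted. Such a presentation does not tell how large $\Mc$ is. Nor does an equivalence of abelian categories determine the higher extension groups between perverse sheaves.

We address both points, and we drop the finiteness of $W$. Any Coxeter group has a quotient space $X$ which is $W\bs\hen$ in the finite case. For affine Weyl groups, $X$ is the quotient of a complex torus by a finite Weyl group. Our main result, Theorem \ref{thm:main}, says the following over any commutative ring $\k$.
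\begin{enumerate}
\item Up to equivalence, $\Mc$ has one object for each finite standard parabolic subgroup. Every morphism is, in a unique way, a linear combination of composites
\[
(\text{induction})\circ(\text{homotopy class of a path in a stratum})\circ(\text{restriction}).
\]
\item $\Mc$ is equivalent to the category $\Qc^W$ of invariants in the double incidence category $\Qc$.
\item Mixed Bruhat sheaves are equivalent to perverse sheaves on $X$.
\item This extends to an equivalence $D^b(\MBS)\simeq D^b_\Sc(X)$ with the constructible derived category if and only if the universal covers of all strata are $\k$-acyclic. The condition holds for all finite $W$.
\end{enumerate}
Here modules of any rank are allowed. Theorem \ref{thm:fd} is a version of (4) with finite-dimensional spaces throughout. It is unconditional for the classical and dihedral types.

\paragraph{} Statement (2) was conjectured, for Weyl groups and fields of characteristic $0$, by Kapranov, Schechtman, Schiffmann and Yuan \cite[\S0.4]{KSSY}. They proved in that setting that perverse sheaves on $W\bs\hen$ are the representations of $\Qc^W$, and that a Langlands formula holds in $\Qc^W$. For symmetric groups, $\Mc$ was identified in \cite{KS-prob} with a block $\mathfrak B_n$ of the category governing graded braided bialgebras. So we also obtain the equivalence of $\mathfrak B_n$ with $\Qc^W$ conjectured in \cite{KSSY}.

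Along the way we present $\Mc$ by induction, restriction and intertwiners. As reported in \cite{KSSY}, J.~Tao obtained a presentation of this kind for finite $W$ in unpublished notes, which we have not seen.

Dyckerhoff, Heine, Schneider and Tolmachov \cite[\S5.4]{DHST} have rederived the description of \cite{KS} from a foliated Verdier duality for cellular sheaves. Our Proposition \ref{prop:duality} is a chain-level form of that duality, and we claim no novelty for it. It leads to complexes of diagrams in which the anodyne maps are quasi-isomorphisms. The content of (4) is that these maps can be made invertible without changing the derived category.

\paragraph{} The basis is first found in $\Qc$. Linear independence comes down to a noncommutative version of Varchenko's matrix \cite{Va}. This matrix is the identity plus terms of positive length, so it is not a zero divisor. The basis then gives a filtration of each projective object by extensions by zero of free local systems. From there, (4) follows the pattern known for contractible strata \cite[\S3.3]{BGS}, \cite{CW}. Beilinson's theorem on the derived category of perverse sheaves \cite{Be1} does not apply here, since it requires refining the stratification.

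\paragraph{} Section \ref{sec:notation} fixes notation and Section \ref{sec:main} states the results. Sections \ref{sec:basis} and \ref{sec:inv} prove (1) and (2), Section \ref{sec:cousin} proves (3), and Section \ref{sec:derived} proves (4). Section \ref{sec:fd} treats finite-dimensional coefficients, and Section \ref{sec:open} records what we leave open. Standard facts on sheaves are in the Appendix.

\section{The space $X$ and its cells}\label{sec:notation}

\paragraph{Faces.} Let $\k$ be a nonzero commutative ring. A \emph{representation} of a category is a functor to $\k$-modules, which is $\k$-linear if the category is.

Let $(W,S)$ be a Coxeter system with $S$ finite. We let $W$ act by reflections on an open convex subset $\Omega$ of a real affine space of dimension $r$, in any of the three standard ways:
\begin{itemize}
\item a finite reflection group on $\Omega=\hen_\RR$;
\item an affine reflection group on a Euclidean space;
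\item an arbitrary Coxeter group on the interior of its Tits cone.
\end{itemize}
See \cite{AB} for the facts in this paragraph. The reflection hyperplanes are locally finite in $\Omega$ and cut it into a set $\Cc$ of faces. We write $A\le B$ if $A\subset\ol B$. The letters $I,J,K$ always denote subsets of $S$ generating \emph{finite} subgroups. The closed fundamental chamber is a strict fundamental domain. It has one face $C_I$ for each $I$, of dimension $r-|I|$, and each point of $C_I$ has stabilizer $W_I$. The faces $wC_I$ have \emph{type} $I$. If $I\subset J$, the closure of a face of type $I$ contains exactly one face of type $J$.

A face is determined by its signs $0,+,-$ at the hyperplanes. It is open in a unique \emph{flat} $\langle A\rangle$, an intersection of hyperplanes with $\Omega$, and we call it a \emph{chamber} of that flat. Two chambers of the same flat are \emph{associated}. The Tits product $A\circ B$ has the sign of $A$ where that sign is nonzero, and the sign of $B$ elsewhere. Its stabilizer is the intersection of the stabilizers of $A$ and $B$. Faces are \emph{collinear} if a line segment meets them in the given order.

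Let $d(A,B)$ be the number of hyperplanes strictly separating $A$ from $B$. Write $wI$ for $wIw^{-1}$. If $w$ is the shortest element of $W_JwW_I$, then, by Kilmoyer's theorem,
\begin{equation}\label{eq:kil}
d(wC_I,C_J)=\ell(w),\qquad C_J\circ wC_I=C_{J\cap wI},\qquad wC_I\circ C_J=wC_{I\cap w^{-1}J}.
\end{equation}

\paragraph{Strata and cells.} Put $X=W\bs(\Omega\times\Omega)$, where $(y,x)$ is viewed as the complex point $x+iy$. For a flat $L$ let
\[
L^\circ=(L\times L)\setminus\bigcup\nolimits_{H\not\supset L}H\times H,
\]
the union being over hyperplanes. The images of the $L^\circ$ form a finite stratification $\Sc$ of $X$, and $L^\circ$ is a Galois covering of its image. Locally, $X$ is the quotient of a complex vector space by a finite reflection group, with the discriminant stratification. Let $j_p:X_p\to X$ be the embedding of the union of the strata of complex codimension $p$.

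As in \cite{KS}, the poset $\Xi=W\bs(\Cc\times\Cc)$ indexes a cell decomposition of $X$. We write $[C,D]$ for the orbit of $(C,D)$, and $U_{[C,D]}$ for the image of $C\times D$. For $C_1\ge C$ and $D_1\ge D$ we have the \emph{horizontal} and \emph{vertical} inequalities
\[
[C_1,D]\ge'[C,D],\qquad [C,D_1]\ge''[C,D].
\]
Every inequality factors uniquely into a horizontal and a vertical one, in either order. An inequality $m\ge n$ gives a surjection of orbits $\pi:m\to n$. It is \emph{anodyne} if $\pi$ is bijective or, equivalently, if $U_m$ and $U_n$ lie in one stratum. Each stratum contains at least one of the cells indexed by $m_I=[C_I,C_I]$.

For $m'\ge'n'\le''n$ put $\Sup(m',n)=\{m: m'\le''m\ge'n\}$. The union of these orbits $m$ is the fiber product $m'\times_{n'}n$. This gives the following fact from \cite[\S1]{KS}.

\begin{lem}\label{lem:sup}
If $n'\le''n$ is anodyne, then $\Sup(m',n)$ has a single element $m$, and $m'\le''m$ is anodyne. The same holds with the two directions exchanged. \qed
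\end{lem}

\section{Main results}\label{sec:main}

\paragraph{Mixed Bruhat sheaves.} The definition in \cite{KS} makes sense in our setting.

\begin{Defi}
The $\k$-linear category $\Mc$ has objects $m\in\Xi$. It is generated by $\partial'_{m,n}:m\to n$ for $m\ge'n$ and $\partial''_{m,n}:n\to m$ for $m\ge''n$, subject to the following.
\begin{itemize}
\item[(M1)] The $\partial'$ are transitive, as are the $\partial''$, and both are identities for $m=n$.
\item[(M2)] $\partial''_{n,n'}\partial'_{m',n'}=\sum_{m\in\Sup(m',n)}\partial'_{m,n}\partial''_{m,m'}$ for $m'\ge'n'\le''n$.
\item[(M3)] The generators attached to anodyne inequalities are invertible.
\end{itemize}
Representations of $\Mc$ are called \emph{mixed Bruhat sheaves}. They form an abelian category $\MBS$.
\end{Defi}

Here and below, an invertibility relation means that an inverse is adjoined.

\paragraph{Induction, restriction and intertwiners.} Let $W(I,J)$ be the set of $w\in W$ taking the simple roots of $I$ onto those of $J$. These sets form the groupoid of Brink and Howlett \cite{BH}. Its braid version $\Rc$ is the groupoid with objects $I$, generators $T_w:I\to J$ for $w\in W(I,J)$, and relations
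\begin{equation}\label{eq:braid}
T_vT_w=T_{vw}\quad\text{if}\quad \ell(vw)=\ell(v)+\ell(w).
\end{equation}
It is graded by $\deg T_w=\ell(w)$. Let $\Rc_p$ be its part on the objects with $|I|=p$. We shall see in Proposition \ref{prop:salvetti} that $\Rc_p$ is equivalent to the fundamental groupoid of $X_p$.

\begin{Defi}
The $\k$-linear category $\Tc$ has objects $I$. It is generated by the $T_w$ and by $\Ind_I^J:I\to J$, $\Res_I^J:J\to I$ for $I\subset J$, subject to the following.
\begin{itemize}
\item[(T1)] The $\Ind$ are transitive, as are the $\Res$, and both are identities for $I=J$.
\item[(T2)] The $T_w$ are invertible and satisfy \eqref{eq:braid}.
\item[(T3)] $T_w\Ind_K^I=\Ind_{wK}^JT_w$ and $T_w\Res_K^I=\Res_{wK}^JT_w$ for $w\in W(I,J)$ and $K\subset I$.
\item[(T4)] For $I,J\subset K$, with $w$ running over the shortest representatives of $W_J\bs W_K/W_I$,
\[
\Res_J^K\Ind_I^K=\sum\nolimits_w\Ind_{J\cap wI}^J\,T_w\,\Res^I_{I\cap w^{-1}J}.
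\]
\end{itemize}
\end{Defi}

\paragraph{The double incidence category.} Let $\Qc$ be the $\k$-linear category whose objects are the faces, with a generator $\tau_{BA}:A\to B$ for each pair of faces and the following relations.
\begin{itemize}
\item[(Q1)] $\tau_{AA}=1$.
\item[(Q2)] $\tau_{CB}\tau_{BA}=\tau_{CA}$ if $A,B,C$ are collinear, or $B\le A$, or $B\le C$.
\item[(Q3)] $\tau_{BA}$ is invertible if $A$ and $B$ are associated.
\end{itemize}
For finite $W$ this is the category of \cite{KS-arr, KSSY}. There the generators are the $\tau_{BA}$ for incident faces, and the others are defined as composites through the minimal face. Condition (Q3) is imposed there for adjacent faces, which suffices by collinearity.

The category $\Qc^W$ has objects $I$. A morphism $I\to J$ is a $W$-invariant matrix with entries $x_{BA}\in\Qc(A,B)$, for $A$ of type $I$ and $B$ of type $J$, with finitely many nonzero entries in each column. For Weyl groups this is the perverse Coxeter category of \cite{KSSY}.

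\paragraph{The theorems.} Let $D^b_\Sc(X)$ be the bounded derived category of complexes of sheaves of $\k$-modules whose cohomology is locally constant, of any rank, on each stratum. Let $\Perv(X)$ be its subcategory of perverse sheaves (see the Appendix). A connected space $Y$ is \emph{$\k$-acyclic} if $H_n(Y,\k)=0$ for all $n>0$.

\begin{thm}\label{thm:main}
Let $(W,S)$ and $\k$ be arbitrary.
\begin{enumerate}
\item[(a)] The $\k$-module $\Tc(I,J)$ is free with basis
\begin{equation}\label{eq:pbw}
\Ind_{K'}^J\,\beta\,\Res_K^I,\qquad K\subset I,\quad K'\subset J,\quad \beta\in\Rc(K,K').
\end{equation}
\item[(b)] There are an isomorphism $\Psi:\Tc\to\Qc^W$ and an equivalence $\Phi:\Mc\to\Qc^W$.
\item[(c)] The Cousin complex defines an equivalence $\GG:\MBS\to\Perv(X)$.
\item[(d)] Its extension $\GG:D^b(\MBS)\to D^b_\Sc(X)$ is an equivalence if and only if the universal cover of every stratum is $\k$-acyclic. This is so for all finite $W$, and for the affine reflection groups of types $\wt A_n$ and $\wt C_n$.
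\end{enumerate}
\end{thm}

Now let $\k$ be a field. Let $\MBS^f$ consist of the mixed Bruhat sheaves with finite-dimensional values, and let $D^b_{\Sc,f}(X)$ consist of the complexes with finite-dimensional cohomology stalks. For a group $G$, let $\Oc(G)$ be the space of matrix coefficients of its finite-dimensional representations over $\k$. Call $G$ \emph{good} if $H^n(G,\Oc(G))=0$ for all $n>0$; cf.\ \cite{KPT}.

\begin{thm}\label{thm:fd}
Let $W$ be finite and let $\k$ be a field. The functor $D^b(\MBS^f)\to D^b_{\Sc,f}(W\bs\hen)$ is an equivalence if and only if the fundamental group of every stratum is good. This is so if all irreducible factors of $W$ have type $A_n$, $B_n$, $D_n$ or $I_2(m)$.
\end{thm}

\begin{exas}
(a) In type $A_1$ there are two objects, and (T4) reads $\Res\Ind=1+T$. The endomorphisms of the object $S$ have the basis $1$, $\Ind T^n\Res$ $(n\in\ZZ)$.

(b) In type $\wt A_1$, the space $X$ is $\CC$ with two special points. A representation of $\Tc$ is a diagram $E_s\rightleftarrows E_\emptyset\rightleftarrows E_t$ in which both operators $\Res\Ind-1$ on $E_\emptyset$ are invertible. This is the usual description by nearby and vanishing cycles.

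(c) For the symmetric group $S_n$, the objects are the compositions of $n$. The morphisms of $\Rc$ are the braids whose strands are labelled by the parts.
\end{exas}

\section{A basis in the double incidence category}\label{sec:basis}

\paragraph{The groupoid of associated faces.} Say that $B$ is \emph{between} $A$ and $C$ if, at each hyperplane, the sign of $B$ is zero or equals the sign of $A$ or of $C$. This holds in all three cases of (Q2). For associated faces it means that $d(A,C)=d(A,B)+d(B,C)$.

Let $\Pi$ be the groupoid on the set of faces generated by $t_{BA}:A\to B$, for associated $A,B$, with relations $t_{CB}t_{BA}=t_{CA}$ for collinear triples. It is graded by $\deg t_{BA}=d(A,B)$. It has one component $\Pi_L$ for each flat $L$. The rule $t_{BA}\mapsto\tau_{BA}$ defines a functor $\Pi\to\Qc$.

\begin{lem}\label{lem:between}
If $A,B,C$ are associated and $B$ is between $A$ and $C$, then $t_{CB}t_{BA}=t_{CA}$.
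\end{lem}

\pf Suppose first that $A$ and $B$ are adjacent along a face $F$ of codimension $1$ in their flat. Then $C$ is on the same side of $\langle F\rangle$ as $B$. The line through a point of $C$ and a point of $F$ shows that $A,B,C$ are collinear.

In general, use induction on $d(A,B)$. Let $A_1$ be the chamber following $A$ on a generic segment from $A$ to $B$. Then $A_1$ is between $A$ and $C$, and $B$ is between $A_1$ and $C$. Hence
\[
t_{CA}=t_{CA_1}t_{A_1A}=t_{CB}t_{BA_1}t_{A_1A}=t_{CB}t_{BA}. \qquad\qed
\]

\paragraph{Standard representations.} Let $N$ be a representation of $\Pi_L$. Put
\[
V_N(A)=\bigoplus_{A'\ge A,\ \langle A'\rangle=L}N(A').
\]
This is zero unless $A\subset L$. For $A,B\subset L$, let $\tau_{BA}$ map the summand $N(A')$ to the summand $N(B\circ A')$ by $t_{B\circ A',A'}$. Related constructions appear in \cite{FS} for local systems of rank one, and in \cite{AM} as free bimonoids.

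\begin{lem}\label{lem:standard}
These formulas define a representation $V_N$ of $\Qc$. On it, $\tau_{CB}\tau_{BA}=\tau_{CA}$ whenever $B$ is between $A$ and $C$.
\end{lem}

\pf For the second claim we may assume $A,C\subset L$, and then $B\subset L$. Let $A'\ge A$ be a chamber of $L$. If $B\circ A'$ and $A'$ differ at a hyperplane, then the sign of $B$ there is nonzero and is not that of $A$. It is therefore the sign of $C$. It follows that $C\circ B\circ A'=C\circ A'$, and that $B\circ A'$ is between $A'$ and $C\circ A'$. The claim now follows from Lemma \ref{lem:between}.

This gives (Q2), and (Q1) is clear. If $A$ and $B$ are associated, then $A'\mapsto B\circ A'$ is a bijection from the faces $\ge A$ to the faces $\ge B$, with inverse $B'\mapsto A\circ B'$. This gives (Q3). \qed

\paragraph{The basis.} For $A\le A'$ we call $\tau_{A'A}$ a \emph{restriction} and $\tau_{AA'}$ an \emph{induction}.

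\begin{thm}\label{thm:Q}
The $\k$-module $\Qc(A,B)$ is free with basis
\begin{equation}\label{eq:Qbasis}
\tau_{BB'}\,\beta\,\tau_{A'A},\qquad A'\ge A,\quad B'\ge B,\quad\beta\in\Pi(A',B').
\end{equation}
A morphism of $\Qc$ which acts by zero on all the $V_N$ is zero.
\end{thm}

\pf \emph{Spanning.} The faces $A,\ A\circ B,\ B\circ A,\ B$ are collinear, and the middle two are associated. So we have the one-term Langlands formula (cf.\ \cite{KSSY})
\begin{equation}\label{eq:proto}
\tau_{BA}=\tau_{B,B\circ A}\;t_{B\circ A,A\circ B}\;\tau_{A\circ B,A}.
\end{equation}
Thus each generator has the form \eqref{eq:Qbasis}. By (Q2), so does an induction followed by a restriction.

Let $A,B$ be associated, $A'\ge A$ and $B'=B\circ A'$. By (Q2) and \eqref{eq:proto},
\begin{equation}\label{eq:slide}
\tau_{B'B}\,t_{BA}=\tau_{B'A}=t_{B'A'}\,\tau_{A'A},\qquad
t_{BA}\,\tau_{AA'}=\tau_{BA'}=\tau_{BB'}\,t_{B'A'}.
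\end{equation}
Since $A'\mapsto B'$ is a bijection, these identities move any restriction to the right, and any induction to the left, of any $t^{\pm1}$. Hence the elements \eqref{eq:Qbasis} are closed under composition, and they span.

\emph{Independence.} Suppose that a finite sum $\sum\tau_{BB'}\,b_{B'A'}\,\tau_{A'A}$ acts by zero on all $V_N$, where the $b_{B'A'}\in\k\Pi(A',B')$ are not all zero. Choose $L$ minimal among the flats $\langle A'\rangle$ with some $b_{B'A'}\neq0$. Let $N$ be the sum of the free representations $\k\Pi(A'',-)$ over the chambers $A''$ of $L$.

Terms with $\langle A'\rangle\not\subset L$ act by zero on $V_N$, and terms with $\langle A'\rangle\subsetneq L$ are absent. Apply the sum to the element $1\in N(A'')\subset V_N(A)$. We get
\[
\sum_{A'\ge A,\ \langle A'\rangle=L}b_{B'A'}\,t_{A'A''}=0
\]
for all chambers $A''\ge A$ and $B'\ge B$ of $L$. Let $e$ be the least degree occurring in the $b_{B'A'}$ with $\langle A'\rangle=L$. We have $t_{A''A''}=1$, while $\deg t_{A'A''}>0$ for $A'\ne A''$. So the degree $e$ part of the equation says that the degree $e$ part of $b_{B'A''}$ vanishes. As this holds for all $A''$ and $B'$, we have a contradiction. \qed

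\medskip
Combining the theorem with Lemma \ref{lem:standard}, we obtain:

\begin{cor}\label{cor:between}
If $B$ is between $A$ and $C$, then $\tau_{CB}\tau_{BA}=\tau_{CA}$ in $\Qc$. \qed
\end{cor}

\section{Passing to $W$-invariants}\label{sec:inv}

\paragraph{The functor $\Psi$.} The stabilizer of a face $A$ fixes $\langle A\rangle$ pointwise, so it acts trivially on $\Pi_{\langle A\rangle}$. Hence $W\bs\Pi$ is a groupoid. Once a lift of the source is chosen, its morphisms lift uniquely to $\Pi$, and so do words in the generators. It is therefore presented by the orbits of the generators and relations of $\Pi$.

By \eqref{eq:kil}, the orbits of associated pairs are represented by the pairs $(wC_I,C_J)$ with $w\in W(I,J)$, and the relations of Lemma \ref{lem:between} become \eqref{eq:braid}. Thus $W\bs\Pi=\Rc$.

The group $W$ permutes the basis \eqref{eq:Qbasis}, and faces have finite stabilizers. So the orbit sums form a basis of $\Qc^W(I,J)$. Given their types, $A$ and $B$ are determined by $A'$ and $B'$. The orbits are therefore indexed by the triples $(K,K',\beta)$ of \eqref{eq:pbw}.

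Define $\Psi(\Ind_I^J)$, $\Psi(\Res_I^J)$ and $\Psi(T_w)$ to be the orbit sums of $\tau_{C_JC_I}$, $\tau_{C_IC_J}$ and $\tau_{C_J,wC_I}$. Then (T1) follows from (Q2), and (T2) from Lemma \ref{lem:between}. The image of the product \eqref{eq:pbw} has one term \eqref{eq:Qbasis} for each face $A'$ of type $K$. It is therefore the orbit sum indexed by $(K,K',\beta)$.

Relation (T3) is the sum of the identities \eqref{eq:slide} over the faces $A'$ of type $K$. The left side of (T4) goes to the sum of the $\tau_{BA}$ over the pairs of types $I,J$ which have a common face of type $K$. The orbits of such pairs are represented by $(wC_I,C_J)$, with $w$ as in (T4). By \eqref{eq:proto} and \eqref{eq:kil}, the sum over this orbit is the image of the $w$-th term on the right. Thus $\Psi$ is a functor.

By (T1), (T3) and (T4), the span of the elements \eqref{eq:pbw} is closed under composition, so it is all of $\Tc$. Since $\Psi$ takes this spanning family to a basis, $\Psi$ is an isomorphism and Theorem \ref{thm:main}(a) holds. From now on we identify $\Tc$ with $\Qc^W$.

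\paragraph{The functor $\Phi$.} For a cell $c=(C,D)$ of $\Omega\times\Omega$ put $\phi(c)=C\circ D$.

\begin{lem}\label{lem:triples}
Let $C\le C_1\le C_2$ and $D\le D_1\le D_2$. In each of the following triples, $\phi$ of the middle cell is between $\phi$ of the outer ones:
\[
\begin{array}{ll}
1)\ (C,D),\ (C,D_1),\ (C,D_2);\qquad & 2)\ (C_2,D),\ (C_1,D),\ (C,D);\\[2pt]
3)\ (C_1,D),\ (C,D),\ (C,D_1); & 4)\ (C_1,D),\ (C_1,D_1),\ (C,D_1).
\end{array}
\]
\end{lem}

\pf In 1) and 3), the middle face is $\le$ the last one. In 2) and 4), it agrees with the first face at the hyperplanes not containing $C_1$, and with the last face at the others. \qed

\medskip
Since $c$ and $\phi(c)$ have the same stabilizer, $\phi$ maps each orbit $m\in\Xi$ bijectively onto the set of faces of some type $\Phi(m)$. Put
\[
\Phi(\partial'_{m,n})=\sum_{c\in m}\tau_{\phi(\pi c),\phi(c)},\qquad
\Phi(\partial''_{m,n})=\sum_{c\in m}\tau_{\phi(c),\phi(\pi c)}.
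\]
By Corollary \ref{cor:between}, cases 1) and 2) of the lemma give (M1). Both sides of (M2) become sums over $m'\times_{n'}n$, and cases 3) and 4) identify them term by term. For an anodyne inequality, $\pi$ is bijective and $\phi(c),\phi(\pi c)$ are associated, which gives (M3).

So $\Phi:\Mc\to\Tc$ is a functor, and $\Phi(m_I)=I$. For $K\subset K_1\subset I$ the definitions give
\begin{equation}\label{eq:IndRes}
\Phi\bigl(\partial'_{[C_K,C_I],[C_{K_1},C_I]}\bigr)=\Ind_K^{K_1},\qquad
\Phi\bigl(\partial''_{[C_I,C_K],[C_I,C_{K_1}]}\bigr)=\Res_K^{K_1}.
\end{equation}

\paragraph{Paths in the strata.} Let $\wt\Ac$ be the fundamental groupoid of $\bigsqcup L^\circ$, with a base point in each cell. Then $\Ac=W\bs\wt\Ac$ is the fundamental groupoid of $\bigsqcup X_p$.

Open stars of cells are convex, so $\wt\Ac$ is obtained from the poset of cells and anodyne inequalities by inverting all arrows. A functor on $\wt\Ac$ is thus a family of isomorphisms, going down along horizontal and up along vertical anodyne inequalities, which are transitive and commute in each square. By Lemma \ref{lem:sup}, the anodyne $\partial'$ and $\partial''$ define a functor $\Ac\to\Mc$. By Lemmas \ref{lem:between} and \ref{lem:triples}, the morphisms $t_{\phi(c_1),\phi(c)}$ define a $W$-equivariant functor $\phi:\wt\Ac\to\Pi$. The induced functor $\Ac\to\Rc$ is compatible with $\Phi$.

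The next statement is a form of the Deligne--Salvetti presentation \cite{De,Sa}. We include a proof because we need this particular functor.

\begin{prop}\label{prop:salvetti}
The functors $\wt\Ac\to\Pi$ and $\Ac\to\Rc$ are equivalences.
\end{prop}

\pf Fix $L$. For chambers $A,B$ of $L$, the sets $A\times L$ and $L\times B$ are convex and open in $L^\circ$. Put $\psi(A)=(A,A)$. Let $\psi(t_{BA})$ be the class of the broken line $(a,a)\to(a,b)\to(b,b)$, for any $a\in A$ and $b\in B$.

Suppose that a segment meets chambers $A,B,C$ at points $a,b,c$. A hyperplane not containing $L$ meets it at most once, and not at $b$. So the rectangle $[a,b]\times[b,c]$ lies in $L^\circ$. It gives a homotopy from $\psi(t_{CB})\psi(t_{BA})$ to $\psi(t_{CA})$. Hence $\psi$ is a functor $\Pi_L\to\wt\Ac$.

The union of the sets $A\times L$ and $L\times B$ has complement of real codimension at least $2$ in $L^\circ$, so paths can be moved into it. The only intersections among these sets are the convex sets $A\times B$. Therefore every path between cells $(A,A)$ is homotopic to a product of paths $\psi(t)^{\pm1}$. Thus $\psi$ is full.

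Finally, $\phi$ takes the first leg of $\psi(t_{BA})$ to the identity of $A$. The second leg runs through cells $(C,B)$. If $C\le C_1$, then $C\circ B$ is between $C_1\circ B$ and $B$. So the isomorphisms $t_{B,C\circ B}$ commute with the images of all steps of this leg, and the leg goes to $t_{BA}$. Hence $\phi\psi=\on{Id}$. As $L^\circ$ is connected, $\phi$ is an equivalence. It is bijective on each orbit of objects, so the equivalence descends to the quotients by $W$. \qed

\paragraph{End of the proof of Theorem \ref{thm:main}(b).}

\begin{lem}\label{lem:span}
The morphisms of $\Mc$ are spanned by the composites $\partial'g\,\partial''$ with $g$ in $\Ac$.
\end{lem}

\pf We show that any composite $g\,\partial'$ can be written as $\partial'g_1$. Exchanging the factors of $\Cc\times\Cc$ gives an anti-automorphism of $\Mc$, so any $\partial''g$ can then be written as $g_1\partial''$. Together with (M1) and (M2), this proves the lemma.

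We may take $g$ to be an anodyne generator or its inverse. If $g$ is a $\partial'$, use (M1). If $g=(\partial'')^{\pm1}$, use (M2), which has a single term by Lemma \ref{lem:sup}. There remains the composite $(\partial'_{n_1,n})^{-1}\partial'_{m,n}$, where
\[
n=[C,D],\qquad n_1=[C_1,D],\qquad m=[C_2,D],\qquad C\le C_1,\quad C\le C_2,
\]
and every hyperplane containing $C$ and $D$ contains $C_1$.

The faces $C_2$ and $C_1\circ C_2$ are both $\ge C$, and they have the same signs at all hyperplanes containing $D$. The same is then true of every face met by a segment joining them. This segment gives a chain of anodyne horizontal inequalities from $m$ to $m_1=[C_1\circ C_2,D]$, all of whose terms are $\ge'n$. Let $g_1:m\to m_1$ be the resulting morphism of $\Ac$. By (M1),
\[
\partial'_{m,n}=\partial'_{m_1,n}\,g_1=\partial'_{n_1,n}\,\partial'_{m_1,n_1}\,g_1. \qquad\qed
\]

The elements $\ge''m_I$ are the $[C_I,C_K]$ with $K\subset I$. The elements $\ge'm_J$ are the $[C_{K'},C_J]$ with $K'\subset J$. By \eqref{eq:IndRes} and Proposition \ref{prop:salvetti}, $\Phi$ takes the spanning family of $\Mc(m_I,m_J)$ given by Lemma \ref{lem:span} bijectively to the basis \eqref{eq:pbw}. So $\Phi$ is fully faithful on the objects $m_I$. Strata are connected, so every object of $\Mc$ is isomorphic to some $m_I$. Hence $\Phi$ is an equivalence. \qed

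\medskip
We now identify mixed Bruhat sheaves $E$ with representations $(E_I)$ of $\Tc$, so that $E(m)=E_{\Phi(m)}$.

\section{The Cousin complex}\label{sec:cousin}

\paragraph{Duality in the horizontal direction.} Let $\MD$ be the abelian category of diagrams $(E(m),\partial',\partial'')$ satisfying only (M1) and (M2). Let $\Rep(\Xi)$ be the category of cellular sheaves $F$, with stalks $F_m$ and generalization maps $\gamma$.

For $m=[C,D]$ put $d'(m)=\dim C$ and $d''(m)=\dim D$. Orient the faces $C_I$ and transport the orientations by $W$. Incidence numbers then depend only on types. For bounded complexes $E$ over $\MD$ and $F$ over $\Rep(\Xi)$, form the total complexes
\begin{equation}\label{eq:GE}
\GG(E)_m=\bigoplus_{n\ge'm}E(n)[d'(n)],\qquad \EE(F)(m)=\bigoplus_{n\ge'm}F_n[-d'(n)].
\end{equation}
The sums are finite. The additional differentials are the $\partial'$, resp.\ the $\gamma$, along horizontal inequalities of codimension $1$, multiplied by incidence numbers.

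For $m\le'm_1$, the structure maps are the projection $\GG(E)_m\to\GG(E)_{m_1}$ and the inclusion $\EE(F)(m_1)\to\EE(F)(m)$. For $m\le''m_1$, they send the summand $n$ to the summands $n_1\in\Sup(n,m_1)$ by $\partial''$, resp.\ by $\gamma$. The latter are chain maps, by (M2) for $\GG$ and by transitivity of $\gamma$ for $\EE$. Since a cell has at most one face of each type, the structure maps of $\GG(E)$ commute, and those of $\EE(F)$ satisfy (M1) and (M2).

For a mixed Bruhat sheaf $E$, the complex $\GG(E)$ is the Cousin complex of \cite[\S3]{KS}. For the next statement compare \cite{DHST}.

\begin{prop}\label{prop:duality}
$\GG$ and $\EE$ are inverse equivalences between $D^b(\MD)$ and $D^b(\Rep(\Xi))$.
\end{prop}

\pf Both functors preserve quasi-isomorphisms. We have
\[
\GG\EE(F)_m=\bigoplus_{m\le'n\le'l}F_l[d'(n)-d'(l)],\qquad
\EE\GG(E)(m)=\bigoplus_{m\le'n\le'l}E(l)[d'(l)-d'(n)].
\]
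Define $F_m\to\GG\EE(F)_m$ and $\EE\GG(E)(m)\to E(m)$ by $\pm\gamma$ and $\pm\partial'_{l,m}$ on the summands with $n=l$, and by zero on the others. A pair $n<'l$ of codimension $1$ is linked by the differential to exactly two diagonal summands, $(n,n)$ and $(l,l)$. Choose the signs by induction on $d'(l)$ so that these two contributions cancel. We obtain chain maps. They commute with the structure maps, by transitivity of $\gamma$ for the first and by (M1) and (M2) for the second.

Filter both sums by $d'(l)$. The graded piece at $l$ is a shift of $F_l$, resp.\ $E(l)$, tensored with the complex of the Boolean interval $[m,l]$. It is acyclic unless $l=m$. So both maps are quasi-isomorphisms. \qed

\paragraph{Constructibility.}

\begin{prop}\label{prop:constr}
Let $E\in D^b(\MD)$. Then $\GG(E)$ lies in $D^b_\Sc(X)$ if and only if all $H^q(E)$ are mixed Bruhat sheaves.
\end{prop}

\pf A cellular complex lies in $D^b_\Sc(X)$ if and only if its anodyne generalization maps, vertical and horizontal, are quasi-isomorphisms. We compare the conditions on $E$ and $\GG(E)$ in each direction.

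Let $m\le''m_1$ be anodyne. By Lemma \ref{lem:sup}, the corresponding structure maps in \eqref{eq:GE} match the summands bijectively, along anodyne vertical inequalities. So $\GG$ and $\EE$ both preserve the property that anodyne vertical maps are quasi-isomorphisms. By Proposition \ref{prop:duality}, $E$ has this property exactly when $\GG(E)$ does.

Now fix $J$, and let $\Omega_J\subset\Omega$ be the closed fundamental chamber of $W_J$. The poset of the elements $[C,C_J]$ is the poset of faces $C\subset\Omega_J$. An inequality in it is anodyne exactly when both faces lie in the same open face $\sigma$ of $\Omega_J$. Formulas \eqref{eq:GE}, and the proof above, give inverse equivalences between complexes of contravariant and of covariant functors on this poset.

There are finitely many $\sigma$, and each is convex. So the covariant complexes whose anodyne maps are quasi-isomorphisms form the triangulated category generated by the constant sheaves $M_{\ol\sigma}$, for $\k$-modules $M$. The contravariant ones are generated by the functors $M^\sigma$ which are constant with value $M$ on the faces in $\sigma$, and zero elsewhere.

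The complex $\EE(M_{\ol\sigma})(C)$ is the costalk of $M_{\ol\sigma}$ at a point of $C$. Since $\ol\sigma$ is an orientable topological manifold with boundary and its interior is $\sigma$, we get $\EE(M_{\ol\sigma})\simeq M^\sigma[-\dim\sigma]$. Hence the two subcategories correspond. \qed

\paragraph{Perversity: proof of Theorem \ref{thm:main}(c).} Let $F=\GG(E)$ lie in $D^b_\Sc(X)$, and let $x\in U_{m_I}$. The stalk and the costalk at $x$ are the total complexes
\begin{equation}\label{eq:stalks}
F_x=\bigoplus_{K\subset I}E([C_K,C_I])[r-|K|],\qquad
i_x^!F\simeq\bigoplus_{K\subset I}E([C_I,C_K])[|K|-r].
\end{equation}
The first formula is \eqref{eq:GE}. For the second, regroup \eqref{eq:costalk} as $\bigoplus_{n\ge''m_I}\EE(F)(n)[-d''(n)]$ and use Proposition \ref{prop:duality}. In both formulas the $K$-th term has cohomology $H^\bullet(E)_K$, up to the shift. By \eqref{eq:IndRes}, the differentials induce $\pm\Ind$ in the first and $\pm\Res$ in the second.

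If $E$ is concentrated in degree $0$, then the stalk lies in degrees $\le|I|-r$ and the costalk in degrees $\ge r-|I|$. So $F$ is perverse.

Conversely, let $F\ne0$ be perverse. Let $q$ be the top degree with $H^q(E)\ne0$, and take $I$ minimal with $H^q(E)_I\neq0$. The first formula gives $H^{q+|I|-r}(F_x)=H^q(E)_I\ne0$, so $q\le0$. In the same way, the second formula shows that the bottom degree is $\ge0$.

By Propositions \ref{prop:duality} and \ref{prop:constr} and the Appendix, $\GG:\MBS\to\Perv(X)$ is an equivalence. \qed

\paragraph{The orientation twist.} The orientation lines of the flats of codimension $p$ descend to a local system $\on{or}$ of rank one on $X_p$. By Proposition \ref{prop:salvetti}, a representation $N$ of $\Rc_p$ gives a local system on $X_p$. Let $\Lc_N$ be its tensor product with $\on{or}$. For $p=0$, the following is the sign twist in the main theorem of \cite{KS}.

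\begin{prop}\label{prop:twist}
Let $E\in\MBS$ satisfy $E_I=0$ for $|I|<p$, and let $N$ be its restriction to $\Rc_p$. Then $\GG(E)$ vanishes on $X_q$ for $q<p$, and $j_p^*\GG(E)\simeq\Lc_N[r-p]$.
\end{prop}

\pf The vanishing is clear from \eqref{eq:GE}. Let $m=[C,D]$ lie in $X_p$, and put $L=\langle C\circ D\rangle$. Only anodyne $n\ge'm$ contribute to $\GG(E)_m$. They correspond to the faces $C_1\ge C$ contained in $L$.

The maps $\partial'_{n,m}$ identify $\GG(E)_m$ with the Borel--Moore chain complex of the open star of $C$ in $L$, with coefficients in $E(m)$. Its only cohomology is $E(m)\otimes\on{or}(L)$, in degree $p-r$. Under this identification the generalization maps are $(\partial')^{-1}$ and $\partial''$. \qed

\section{The derived category}\label{sec:derived}

\paragraph{Standard and costandard objects.} Let $\Tc_{<p}$ be the span of the basis elements \eqref{eq:pbw} with $|K|<p$. Straightening a product by (T1), (T3) and (T4) never increases $|K|$, so $\Tc_{<p}$ is a two-sided ideal. Put $\ol\Tc=\Tc/\Tc_{<p}$. For a representation $N$ of $\Rc_p$, define mixed Bruhat sheaves
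\[
\Delta_p(N)_I=\ol\Tc(-,I)\otimes_{\Rc_p}N,\qquad \nabla_p(N)_I=\Hom_{\Rc_p}(\ol\Tc(I,-),N).
\]
By Theorem \ref{thm:main}(a), both modules equal $\bigoplus_{K\subset I,\,|K|=p}N(K)$. In $\Delta_p(N)$ the maps $\Ind$ are the inclusions of summands. In $\nabla_p(N)$ the maps $\Res$ are the projections.

\begin{lem}\label{lem:generate}
The objects $\GG\Delta_p(N)$ generate $D^b_\Sc(X)$ as a triangulated category, and so do the $\GG\nabla_p(N)$. Over a field, finite-dimensional $N$ suffice to generate $\GG(\MBS^f)$.
\end{lem}

\pf By Proposition \ref{prop:constr}, $D^b_\Sc(X)$ is generated by $\GG(\MBS)$. Let $E_I=0$ for $|I|<p$, and let $N$ be the restriction of $E$ to $\Rc_p$. The natural maps $\Delta_p(N)\to E\to\nabla_p(N)$ are isomorphisms for $|I|\le p$. Apply descending induction on $p$ to their kernels and cokernels. \qed

\begin{prop}\label{prop:orth}
We have
\[
R\Hom(\GG\Delta_q(N'),\GG\nabla_p(N))=
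\begin{cases}R\Hom_{X_p}(\Lc_{N'},\Lc_N),&q=p,\\ 0,&q\ne p.\end{cases}
\]
\end{prop}

\pf For $E=\Delta_q(N')$, the stalk in \eqref{eq:stalks} is a direct sum over $K\subset I$ with $|K|=q$. The $K$-th summand is $N'(K)$ tensored with the complex of the Boolean interval $[K,I]$. So the stalk is acyclic unless $|I|=q$. By Proposition \ref{prop:twist}, $\GG\Delta_q(N')\simeq j_{q!}\Lc_{N'}[r-q]$.

In the same way, the costalks of $\GG\nabla_p(N)$ vanish outside $X_p$. Hence $j_q^!\GG\nabla_p(N)=0$ for $q\ne p$. Since this complex vanishes on $X_q$ for $q<p$, we also have $j_p^!\GG\nabla_p(N)=j_p^*\GG\nabla_p(N)=\Lc_N[r-p]$. The claim follows by adjunction. \qed

\paragraph{Proof of Theorem \ref{thm:main}(d).} The representations $P_I=\Tc(I,-)$ are projective generators of $\MBS$. They have finite filtrations by the $\Tc_{<p}(I,-)$. By Theorem \ref{thm:main}(a), composition with the $\Res_K^I$ gives
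\begin{equation}\label{eq:filtration}
(\Tc_{<p+1}/\Tc_{<p})(I,-)\simeq\bigoplus_{K\subset I,\ |K|=p}\Delta_p\bigl(\k\Rc(K,-)\bigr).
\end{equation}
Let $u:\wt X_K\to X_p$ be the universal cover of the stratum containing $U_{m_K}$. For $N'=\k\Rc(K,-)$ we have $\Lc_{N'}\simeq u_!\k$, since $u^*\on{or}$ is trivial. So Proposition \ref{prop:orth} yields
\begin{equation}\label{eq:key}
\Hom\bigl(\GG P_I,\GG\nabla_p(N)[n]\bigr)\simeq\bigoplus_{K\subset I,\ |K|=p}H^n\bigl(\wt X_K,N(K)\bigr).
\end{equation}

If $\GG$ is a derived equivalence, the left side vanishes for $n>0$. Take $N$ constant, with value an injective cogenerator of the category of $\k$-modules. It follows that each $\wt X_K$ is $\k$-acyclic.

Conversely, suppose that they are all $\k$-acyclic. Then \eqref{eq:key} vanishes for $n>0$. Applying $\EE$ and evaluating at $1\in P_I(I)$ gives a morphism of cohomological functors on $D^b_\Sc(X)$,
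\[
\Hom(\GG P_I,F[n])\longrightarrow H^n(\EE F)_I .
\]
For perverse $F$ and $n\le0$ it is bijective, by Proposition \ref{prop:duality}. So it is bijective for all $n$ when $F=\GG\nabla_p(N)$. By Lemma \ref{lem:generate}, it is bijective for all $F$.

The functor $\GG$ commutes with direct sums. Hence $\Hom(\GG P,\GG E[n])=0$ for $n>0$, any $E\in\MBS$, and any direct sum $P$ of the $P_I$. By dimension shifting,
\[
\Ext^n_{\MBS}(E',E)\longrightarrow\Hom(\GG E',\GG E[n])
\]
is bijective for all $E,E'$ and $n$. Thus $\GG$ is fully faithful on $D^b(\MBS)$. It is essentially surjective by Lemma \ref{lem:generate}.

It remains to check the listed cases. For finite $W$, the arrangement induced on any flat is simplicial. So $L^\circ$ is aspherical by Deligne's theorem \cite{De}. In type $\wt A_n$, the space $L^\circ\times\CC$ is isomorphic to $\{z\in\CC^a: z_i-z_j\notin\ZZ\}$ for some $a$. By $z_i\mapsto e^{2\pi iz_i}$, this covers a configuration space of $\CC^*$. In type $\wt C_n$, we have $L^\circ\simeq\{z\in\CC^a: z_i\pm z_j\notin\ZZ,\ 2z_i\notin\ZZ\}$. By $z_i\mapsto\cos2\pi z_i$, this covers a configuration space of $\CC\setminus\{\pm1\}$. These configuration spaces are iterated fiber bundles of punctured planes \cite{FN}, so they are aspherical. \qed

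\section{Finite-dimensional coefficients}\label{sec:fd}

In this section $W$ is finite and $\k$ is a field. For a representation $Y$, let $Y^{\rm lf}$ be the union of its finite-dimensional subrepresentations.

\paragraph{Matrix coefficients.} Consider the following representations of $\Tc$ and of $\Rc$:
\[
\Oc_J=\bigl(\Tc(-,J)^*\bigr)^{\rm lf},\qquad O_{K'}=\bigl(\k\Rc(-,K')^*\bigr)^{\rm lf}.
\]
They consist of matrix coefficients of finite-dimensional representations. For $E\in\MBS^f$ we have $\Hom(E,\Oc_J)=E_J^*$. In particular, $E$ embeds in a finite sum of the $\Oc_J$.

The next proposition is a locally finite counterpart of \eqref{eq:filtration}. The deformation in its proof is modelled on Beilinson's \cite{Be2}.

\begin{prop}\label{prop:O}
$\Oc_J$ has a finite filtration with quotients $\bigoplus_{K'\subset J,\,|K'|=p}\nabla_p(O_{K'})$, for $p\ge0$.
\end{prop}

\pf Filter $\Tc(-,J)^*$ by the annihilators of the $\Tc_{<p}$. By Theorem \ref{thm:main}(a), the quotients are $\bigoplus_{K'}\nabla_p(\k\Rc(-,K')^*)$. The quotients of the induced filtration of $\Oc_J$ are locally finite, so they lie in $\bigoplus_{K'}\nabla_p(O_{K'})$. We must show that this inclusion is an equality.

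Write an element of $(\Tc_{<p+1}/\Tc_{<p})(I,J)$ as $\sum\Ind_{K'}^Jb_{K'K}\Res_K^I$, where $b$ is a matrix over $\k\Rc_p$. An element of $\bigoplus_{K'}\nabla_p(O_{K'})_I$ is a linear form $\lambda(b)$ which depends only on the action of $b$ in some finite-dimensional representation $N$ of $\Rc_p$. We have to extend $\lambda$ to a matrix coefficient of a finite-dimensional representation of $\Tc/\Tc_{<p}$.

Let $\beta\in\Rc_p$ act on $N\otimes\k[z^{\pm1}]$ by $z^{\deg\beta}\beta$, and write $b(z)$ for the resulting action of $b$. Let $N_e$ be the quotient by $(z-1)^e$, and put $E=\Delta_p(N_e)$. Our element acts from $E_I$ to $E_J$ by $b(z)\Theta(z)$ modulo $(z-1)^e$. Here, by (T4),
\[
\Theta_{KK''}=\Res_K^I\Ind_{K''}^I\equiv\sum_{w\in W_I\cap W(K'',K)}T_w\pmod{\Tc_{<p}}.
\]
The matrix $\Theta(z)$ is polynomial in $z$, and $\Theta(0)=1$. So $\det\Theta(z)\neq0$. Choose $e$ larger than its order of vanishing at $z=1$. Then $b(z)\Theta(z)\equiv0$ implies $b(1)=0$, and hence $\lambda(b)=0$. Thus $\lambda$ factors through a subspace of $\Hom_\k(E_I,E_J)$. Any extension to this whole space gives the required matrix coefficient. \qed

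\paragraph{Proof of the criterion in Theorem \ref{thm:fd}.} By \eqref{eq:GE} and Proposition \ref{prop:constr}, $D^b_{\Sc,f}(X)$ is generated by $\GG(\MBS^f)$. In view of Theorem \ref{thm:main}(d), we must decide when $D^b(\MBS^f)\to D^b(\MBS)$ is fully faithful. By the effaceability criterion \cite[3.1.16]{BBD}, this holds exactly when each class in $\Ext^n_{\MBS}(E,E')$, with $n>0$ and $E,E'\in\MBS^f$, is killed by some embedding $E'\subset E''$ in $\MBS^f$.

The functors $\Ext^n_{\MBS}(E,-)$ commute with filtered unions, since $\GG(E)$ is a perfect complex over the finite poset $\Xi$. Also, every map $E'\to\Oc_J$ extends to $E''$. So the criterion is equivalent to
\begin{equation}\label{eq:vanish}
\Ext^n_{\MBS}(E,\Oc_J)=0\qquad\text{for all } n>0,\ J,\text{ and } E\in\MBS^f.
\end{equation}
This says that the morphism of cohomological functors $\Hom(E,\Oc_J[n])\to H^{-n}(E)_J^*$ is an isomorphism on $\MBS^f$. By Lemma \ref{lem:generate}, it suffices to test it on $E=\Delta_p(N)$ with $N$ finite-dimensional.

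Let $G_K=\Rc(K,K)$, the fundamental group of a stratum. The strata are aspherical, so Propositions \ref{prop:orth} and \ref{prop:O} give
\[
\Ext^n_{\MBS}(\Delta_p(N),\Oc_J)=\bigoplus_{K\subset J,\ |K|=p}H^n\bigl(G_K,N(K)^*\otimes\Oc(G_K)\bigr).
\]
For a finite-dimensional representation $U$ of any group $G$, we have $U\otimes\Oc(G)\simeq\Oc(G)^{\oplus\dim U}$. Hence \eqref{eq:vanish} holds if and only if all $G_K$ are good. \qed

\paragraph{Classical and dihedral types.} The following lemma goes back, in substance, to \cite[Lemma 2.1.1]{Be1}; see also \cite{KPT}.

\begin{lem}\label{lem:good}
(a) A group with a good subgroup of finite index is good.

(b) Let $G$ be finitely generated, with a normal subgroup $F$ which is free of finite rank. If $\ol G=G/F$ is good, then so is $G$.
\end{lem}

\pf (a) If $G_0$ has finite index in $G$, then $\Oc(G)$ is coinduced from $\Oc(G_0)$. Apply Shapiro's lemma.

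(b) First, $H^1(G,\Oc(G))=0$. Indeed, a cocycle takes values in a finite-dimensional subrepresentation $V$, and it is the coboundary of some function $f$ on $G$. The translates of $f$ lie in $\k f+V$, so $f\in\Oc(G)$.

Next, $\Oc(G)^F=\Oc(\ol G)$, and $M=H^1(F,\Oc(G))$ is a union of finite-dimensional representations of $\ol G$. For a finite-dimensional representation $U$ of $\ol G$, the Hochschild--Serre spectral sequence gives an exact sequence
\[
H^1(G,U^*\otimes\Oc(G))\to\Hom_{\ol G}(U,M)\to H^2(\ol G,U^*\otimes\Oc(\ol G)).
\]
Its outer terms vanish, so $M=0$. As $F$ is free, the same spectral sequence now gives $H^n(G,\Oc(G))=H^n(\ol G,\Oc(\ol G))$ for all $n$. \qed

\medskip
To finish the proof of Theorem \ref{thm:fd}, it suffices to show that each $L^\circ$ is, up to homotopy, an iterated fiber bundle of connected smooth affine curves. We may assume that $W$ is irreducible. In type $A$ we get configuration spaces of $\CC$ \cite{FN}. In the dihedral case, $L^\circ$ is a point, $\CC^*$, or the product of $\CC^*$ with a punctured line. In types $B$ and $D$,
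\[
L^\circ\simeq\{z\in\CC^a:\ z_i\ne\pm z_j\ (i\neq j),\ \ z_1\cdots z_b\neq0\}\qquad\text{for some }0\le b\le a.
\]
Use Brieskorn's map $z\mapsto(z_i^2-z_a^2)_{i<a}$ to the configuration space of $a-1$ points of $\CC^*$ \cite{Br,ADR}. Each fiber is a connected $(\ZZ/2)^a$-cover of the line with coordinate $z_a^2$, branched at $a$ distinct points, with the preimages of $b$ of them removed. The branch points never collide, so the map is a fiber bundle. \qed

\section{Remaining questions}\label{sec:open}

\paragraph{Infinite groups.} For $\k=\ZZ$, the condition in Theorem \ref{thm:main}(d) says that all strata are aspherical. For the open stratum this is the $K(\pi,1)$ conjecture for Artin groups, proved in the affine case in \cite{PS} and announced in general in \cite{OAI}. Neither result is used above. We do not know whether the smaller strata are aspherical for every Coxeter group.

\paragraph{Exceptional finite groups.} For the types $E$, $F$ and $H$, Theorem \ref{thm:main} is unconditional. We have not decided whether the fundamental groups of their strata are good, so for these types Theorem \ref{thm:fd} is only a criterion.

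\appendix
\section{Constructible complexes}

\paragraph{Cellular complexes.} The closure of $C\times D$ in $\Omega\times\Omega$ maps homeomorphically onto $\ol U_{[C,D]}$, because the closed chamber is a strict fundamental domain. The open star $\St(m)=\bigcup_{n\ge m}U_n$ has finitely many cells. For $n\ge m$, the set $\St(m)\cap\ol U_n$ is homeomorphic to a convex set.

Let $F$ be a bounded complex whose cohomology is constant on cells, and let $x\in U_m$. Then the natural maps
\[
R\Gamma(\St(m),F)\to F_x,\qquad i_x^!F\to R\Gamma_c(\St(m),F)
\]
are isomorphisms. Indeed, it suffices to check this for constant sheaves on the $\ol U_n$, where it is clear.

The first isomorphism shows that pullback along $X\to\Xi$ identifies $D^b(\Rep(\Xi))$ with the category of such complexes, for coefficients of any rank; cf.\ \cite[\S8.1]{KaS}. The second identifies the costalk with the cellular cochain complex
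\begin{equation}\label{eq:costalk}
i_x^!F\simeq\bigoplus_{l\ge m}F_l[-\dim U_l].
\end{equation}
The same statements hold for the decompositions of the chambers $\Omega_J$ into faces.

\paragraph{Perversity.} The stratification $\Sc$ is topologically locally trivial. So for $F\in D^b_\Sc(X)$ the complex $j_p^!F$ has locally constant cohomology, and $i_x^!F\simeq(j_p^!F)_x[-2(r-p)]$ for $x\in X_p$ \cite[Ch.~V, \S3]{Bo}. As in \cite{BBD}, $F$ is \emph{perverse} if, for all $p$ and all $x\in X_p$,
\[
H^q(F_x)=0\quad\text{for }q>p-r,\qquad H^q(i_x^!F)=0\quad\text{for }q<r-p.
\]
It suffices to test these conditions at one point of each stratum.

\end{document}
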